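# Dynamical Gluon Mass in the Instanton Liquid at All Momenta and for Any Number of Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the scalar ("ghost") and gluon self-energies of the Instanton Liquid Model (ILM) to first order in the instanton density, without truncating the single-instanton propagators. The results hold for every momentum $q$, number of colors $N_c$ and gauge parameter $\xi$. The scalar mass is a one-dimensional integral of Bessel functions. Its color factor at $q=0$ is $2N_c-1$ instead of 3, and it falls as a power of $q$. The gluon mass is a convergent series of explicit radial integrals. With the usual treatment of the zero modes $M_g(0)=468$ MeV instead of 362 MeV, and the relation $M_g^2=2M_s^2$ does not extend beyond $q=0$. We also solve the problem for a family of zero-mode constraints. We find that $M_g^2(0)$ is proportional to the long-range tail of the constraint and vanishes when the constraint is localized.

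## 1 Introduction

In ILM the vacuum gluon field is a superposition of singular-gauge instantons and anti-instantons with independent positions and color orientations [1]. Their size $\rho$ and density $n=R^{-4}$ are the parameters of the model:

$$A_\mu=\sum_I A^I_\mu,\qquad R^{-1}=200\ {\rm MeV},\qquad \rho/R=1/3. \tag{1}$$

The mass which a gluon acquires in this medium was calculated by Hutter [2] for $SU(2)$ at $q\to0$. He found $M_g^2(0)=2M_s^2(0)$, where $M_s$ is the mass of an adjoint scalar. For three colors he estimated 400 MeV, and 480 MeV in his thesis. He remarked that the $SU(2)$ scalar average can be done exactly, and left the gluon average at finite $q$ open.

Musakhanov and Egamberdiev [3] and Musakhanov [4] treated the zero modes with an auxiliary mass $m\to0$ and obtained

$$M_s^2(q)=\frac{12\pi^2 n\rho^2}{N_c^2-1}\,[q\rho K_1(q\rho)]^2,\qquad M_g^2(q)=2M_s^2(q), \tag{2}$$

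independently of $\xi$. This result was extended to finite temperature [5] and used for the heavy quark potential [6]. To our knowledge it has not been improved since. Its derivation keeps only the most slowly decreasing term of the scalar propagator, and only the three colors of the instanton's own $SU(2)$ subgroup.

We remove both approximations. The mass functions which replace (2) are Eqs. (12) and (24). At zero momentum we obtain

$$M_s^2(0)=\frac{4\pi^2(2N_c-1)}{N_c^2-1}\,n\rho^2,\qquad M_g^2(0)=2\kappa\,M_s^2(0). \tag{3}$$

Here $\kappa$ characterizes the constraint which separates the fluctuations from the collective coordinates. The choice of [3, 4] is $\kappa=1$, while localized constraints have $\kappa=0$.

## 2 Density expansion in ILM

**Color average.** As in [2–4], we use the first-order form of the Pobylitsa equation [7]: each instanton adds $X_I-X_0$ to a free propagator $X_0$. The position average selects the forward matrix element. By Schur's lemma, the orientation average gives the color trace divided by $N_c^2-1$.

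Under the instanton's $SU(2)$ the adjoint representation splits into $\nu_1=1$ triplet, $\nu_{1/2}=2(N_c-2)$ doublets, and singlets, which do not scatter. Writing $\bar X^{-1}=q^2+M^2$, we have

$$M^2(q)=-\frac{n\,q^4}{N_c^2-1}\sum_{T=1/2,\,1}\nu_T\langle X\rangle,\qquad \langle X\rangle={\rm tr}\,\big(e_q,(X_I-X_0)e_q\big). \tag{4}$$

Here $e_q=e^{-iqx}$, $(F,G)=\int d^4x\,F^\dagger G$, and the trace runs over one multiplet of isospin $T$. For gluons, $M_g$ refers to the components transverse to $q$. Anti-instantons give the same contribution by parity.

We always keep $q\ne0$, so $M(0)$ denotes a limit. Fourier transforms, marked by a hat, are understood as distributions. With $D=2T+1$ and $C=T(T+1)$,

$$\sum_T\nu_TDT=2N_c-1,\qquad \sum_T\nu_TDT^2=N_c+1,\qquad \sum_T\nu_TDC=3N_c. \tag{5}$$

**Single instanton.** In intermediate formulas we set $\rho=1$. Let $r=|x|$, $h=1/(1+r^2)$ and $P_\mu=i\partial_\mu+A_\mu$, with $A_\mu=2T^a\bar\eta_{a\mu\nu}x_\nu h/r^2$. In terms of $L^a=-\frac i2\bar\eta_{a\mu\nu}x_\mu\partial_\nu$ one has [8]

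$$P^2=-\partial^2+\mathcal V,\quad \mathcal V=2iA\cdot\partial+A^2,\quad iA\cdot\partial=\frac{4h}{r^2}\,\vec T\cdot\vec L,\quad A^2=\frac{4Ch^2}{r^2}. \tag{6}$$

The scalar propagator $\Delta=P^{-2}$ of Brown, Carlitz, Creamer and Lee [9] can be written as

$$\Delta(x,y)=\frac{v^\dagger(x)v(y)}{4\pi^2(x-y)^2},\qquad v^\dagger(x)v(x)=1. \tag{7}$$

For the doublet, $v^\dagger$ is the $2\times4$ matrix $\sqrt h\,(r,\ \tau_\mu x_\mu/r)$, with $\tau_\mu=(\vec\tau,i)$. For the triplet it is the symmetric square of this matrix. We also define

$$u_k(r)=\frac{r^{2T-k}}{(1+r^2)^T},\qquad k=0,\dots,2T. \tag{8}$$

The function $u_0$ is 't Hooft's solution of $P^2u_0=0$ [8]. Since $v^\dagger(\infty)v(y)=u_0(y)$, a source with $|F|\le{\rm const}\cdot r^{-2}(1+r)^{-3}$ produces the tail

$$\Delta F=\frac{(u_0,F)}{4\pi^2r^2}+O(r^{-3}\ln r). \tag{9}$$

## 3 Scalar "gluons" in ILM

**Mass function.** Let $\theta$ be the angle between $x$ and $y$, and let primes refer to $y$. For the doublet, $v^\dagger(x)v(y)$ has eigenvalues $\lambda_\pm=\sqrt{hh'}\,(rr'+e^{\pm i\theta})$. The triplet trace is therefore $\lambda_+^2+\lambda_+\lambda_-+\lambda_-^2$. In both cases

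$$W(x,y)\equiv{\rm tr}\,v^\dagger(x)v(y)=\sum_{k=0}^{2T}\binom{2T+1}{k+1}u_k(r)u_k(r')\,U_k,\qquad U_k=\frac{\sin(k+1)\theta}{\sin\theta}. \tag{10}$$

Each $U_k$ contains only four-dimensional harmonics of degree $k$ and equals $k+1$ at $\theta=0$. The forward Fourier transform of $W$ is then $w(p)=(2\pi)^4D\,\Omega(p)/p^2$, where

$$\Omega=\sum_k\binom{2T}{k}H_k^2,\qquad H_k(p)=\int_0^\infty dr\,r^2J_{k+1}(pr)\,u_k(r). \tag{11}$$

Because $W(x,x)=D$, Parseval's formula gives

$$\int d^4z\,[W(z+x,z)-D]=\int\frac{d^4p}{(2\pi)^4}\,w(p)\,(\cos p\cdot x-1).$$

An infrared cutoff affects only a term proportional to $x^2$. After division by $4\pi^2x^2$ this term is constant and does not contribute at $q\neq0$. Hence

$$\langle\Delta\rangle=\int\frac{d^4p}{(2\pi)^4}\,w(p)\left[\frac1{(q-p)^2}-\frac1{q^2}\right].$$

The angular average of $(q-p)^{-2}$ is $1/\max(p^2,q^2)$, so only $p>q$ contributes. With $\sigma=-q^4\langle\Delta\rangle$ we obtain

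$$\boxed{M_s^2=\frac{n\rho^2}{N_c^2-1}\sum_T\nu_T\,\sigma(q\rho),\qquad \sigma(q)=2\pi^2D\,q^2\int_q^\infty\frac{dp}{p}\,(p^2-q^2)\,\Omega(p).} \tag{12}$$

In particular, $M_s^2$ is positive at every momentum.

The transforms $H_k$ follow from $\int_0^\infty r^{\nu+1}hJ_\nu(pr)dr=K_\nu(p)$ and $\int_0^\infty\sqrt h\,J_0(pr)dr=I_0(p/2)K_0(p/2)\equiv B(p)$:

$$\begin{aligned}T=1:&\quad H_0=-K_1,\quad H_1=K_2,\quad H_2=8/p^3-K_3,\\ T=\tfrac12:&\quad H_0=(B''+B'/p)',\quad H_1=B''-B'/p.\end{aligned} \tag{13}$$

Eq. (2) is recovered if one drops the doublets and replaces $H_2^2$ by $K_1^2$, because $\int_q^\infty\frac{dp}p(p^2-q^2)(K_1^2+K_2^2)=K_1^2(q)$.

**Small and large momenta.** At small $p$,

$$H_0=-\frac Tp+\frac C4\,p\ln\frac1p+O(p),\quad H_1=\frac2{p^2}-\frac T2+O(p^2\ln p),\quad H_2=\frac1p+O(p), \tag{14}$$

so $\Omega=8T/p^4-C/p^2+O(\ln p)$. At large $p$, $\Omega\simeq16C^2/p^6$. Therefore

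$$\sigma=2\pi^2D\Big[2T-Cq^2\ln\frac1q+O(q^2)\Big]\quad(q\to0),\qquad \sigma\simeq\frac{8\pi^2DC^2}{3q^2}\quad(q\to\infty). \tag{15}$$

The value $\sigma(0)/D=4\pi^2T$ agrees with 't Hooft's action for an asymptotically constant scalar field [8]. Summing over multiplets gives the first formula in (3), and

$$M_s^2(q)\simeq\frac{2\pi^2(3N_c+10)}{N_c^2-1}\,\frac n{q^2},\qquad q\rho\gg1. \tag{16}$$

For $N_c=3$ and the parameters (1), $M_s(0)=331$ MeV.

**An auxiliary amplitude.** For gluons we also need $\beta(q)=q^2\langle\Delta A^2\rangle$. Write $u_0(r)=1+(u_0-1)$ in the first argument of $W$. The constant part is evaluated with $\int r^3A^2u_0\,dr=2T$, which follows from $P^2u_0=0$. The rest is the same convolution as above:

$$\beta(q)=4\pi^2DT+2\pi^2D\int_0^\infty p\,dp\,\min\!\Big(1,\frac{q^2}{p^2}\Big)\sum_k\binom{2T}{k}H_k\tilde H_k. \tag{17}$$

Here $\tilde H_k$ is the transform (11) of $A^2u_k$.

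At small $p$, $\tilde H_0\simeq Tp$ and $\tilde H_1\simeq Tp^2/4$. The constant terms in the sum over $k$ cancel, leaving $O(p^2\ln p)$. At $q\to\infty$ we use Parseval's formula and $\sum_k\binom{2T}ku_k^2=1$. The two limits are

$$\beta(q)=4\pi^2DT+O(q^2),\qquad \beta(\infty)={\rm tr}\!\int d^4x\,A^2=4\pi^2DC. \tag{18}$$

## 4 Gluons in ILM

**Reduction to the scalar propagator.** Let $\mathcal M$ be the gluon fluctuation operator in background $\xi$-gauge, and $\phi_i$ its $4N_c$ orthonormal zero modes. Define $E^0_\mu=P_\mu$ and $E^a_\mu=\bar\eta_{a\mu\nu}P_\nu$, with $\xi_0=\xi$ and $\xi_a=1$. Self-duality implies [9]

$$E^{\alpha\dagger}E^{\alpha'}=\delta^{\alpha\alpha'}P^2,\quad \mathcal ME^\alpha=E^\alpha P^2/\xi_\alpha,\quad \sum_\alpha E^\alpha\Delta E^{\alpha\dagger}=1-\sum_i\phi_i\phi_i^\dagger. \tag{19}$$

The propagator of [3, 4, 10] is defined by $(\mathcal M+m^2)g_m=1-\sum_i\phi_i\phi_i^\dagger$. With $\Delta_m=(P^2+m^2)^{-1}$ it equals

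$$g_m=\sum_\alpha\xi_\alpha E^\alpha\Delta\,\Delta_{\sqrt{\xi_\alpha}\,m}E^{\alpha\dagger}. \tag{20}$$

A rotation of the instanton can be undone by a color rotation. The traced tensor must therefore have the form

$$\mathcal K_{\mu\nu}(m)\equiv\langle P_\mu\Delta\Delta_mP_\nu\rangle=\mathcal K_\parallel\frac{q_\mu q_\nu}{q^2}+\frac{\mathcal K_\perp}3\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big).$$

Contracting the 't Hooft symbols gives

$$\langle g_m\rangle_{\mu\nu}=\delta_{\mu\nu}\mathcal K_{\lambda\lambda}(m)-\mathcal K_{\mu\nu}(m)+\xi\,\mathcal K_{\mu\nu}(\sqrt\xi\,m). \tag{21}$$

**Mass function.** To evaluate $\mathcal K$ we separate the incident wave:

$$\Delta P_\mu e_q=\frac{q_\mu}{q^2}e_q+\Delta s_\mu,\qquad s_\perp=A_\perp e_q,\qquad s_\parallel=-\frac{q\cdot A+A^2}{q}\,e_q. \tag{22}$$

This is checked by applying $P^2$. We insert (22) on both sides of $\Delta\Delta_m=\Delta(1-m^2\Delta_m)\Delta$.

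The term with two plane waves is $-m^2q_\mu q_\nu\langle\Delta_m\rangle/q^4$, which vanishes with $m$. The cross terms tend to $2q_\mu\langle\Delta P_\nu\rangle/q^2$. They are fixed by the identity $P^2e_q=(2q\cdot P-q^2+A^2)e_q$, which gives $2q_\nu\langle\Delta P_\nu\rangle=-(\sigma+\beta)/q^2$. Up to terms vanishing with $m$,

$$\mathcal K_\parallel=N_\parallel-\frac{\sigma+\beta}{q^4},\qquad \mathcal K_\perp=N_\perp,\qquad N_{\parallel,\perp}={\rm tr}\,(s_{\parallel,\perp},\Delta\Delta_ms_{\parallel,\perp}). \tag{23}$$

Both $N_\parallel$ and $N_\perp$ are positive, and $N_\perp$ includes the sum over three transverse directions. From (4) and (21),

$$\boxed{M_g^2=\frac{n\rho^2}{N_c^2-1}\sum_T\nu_T\Big\{\sigma+\beta-q^4\Big[N_\parallel(m)+\tfrac23N_\perp(m)+\tfrac\xi3N_\perp(\sqrt\xi\,m)\Big]\Big\},} \tag{24}$$

with $q$ and $m$ in units of $1/\rho$ inside the braces. Since $N_\perp>0$, $M_g^2$ is larger in the Landau gauge than in the Feynman gauge at every $q\neq0$. It remains to evaluate $N_\parallel$ and $N_\perp$.

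**The limit $m\to0$.** Let $G_0=(-\partial^2)^{-1}$ and use the resolvent identity

$$\Delta A_\mu e_q=G_0A_\mu e_q-\Delta\,\mathcal V\,G_0A_\mu e_q. \tag{25}$$

Since $A=O(r^{-3})$, the function $G_0Ae_q$ is $O(1/r)$ and its gradient is $O(1/r^2)$, uniformly in $q$. Hence (9) applies uniformly to the second term of (25), and also to $\Delta A^2e_q$. The first term has the transform $\hat A(p-q)/p^2$, whose pole at $p=0$ gives a $1/r^2$ tail. Altogether

$$\Delta s_\mu\simeq\frac{c_\mu}{4\pi^2r^2},\qquad c_\mu=(u_0,s_\mu)=(P_\mu u_0,e_q).$$

Split the integral $(\Delta s,\Delta_ms)$ at a radius $\Lambda$ with $\max(1,1/q)\ll\Lambda\ll1/m$. Inside, $m$ can be set to zero. Outside, $\Delta_ms\simeq c\,mK_1(mr)/(4\pi^2r)$, and the integral is ${\rm tr}\,c^\dagger c\,K_0(m\Lambda)/8\pi^2$. Up to terms vanishing with $m$,

$$N=\|\Delta s\|^2\equiv\lim_{\Lambda\to\infty}\Big[\int_{r<\Lambda}d^4x\,{\rm tr}\,|\Delta s|^2+\frac{{\rm tr}\,c^\dagger c}{8\pi^2}\ln\frac{2e^{-\gamma_E}}{m\Lambda}\Big]. \tag{26}$$

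Now $P_\mu u_0=(i\delta_{\mu\nu}+T^a\bar\eta_{a\mu\nu}/T)\,\partial_\nu u_0$ and $\hat u_0=4\pi^2H_0/q$. Therefore

$$\frac{\partial N_\parallel}{\partial\ln(1/m)}=2\pi^2D\,H_0^2(q),\qquad \frac{\partial N_\perp}{\partial\ln(1/m)}=2\pi^2D\,\frac{C}{T^2}H_0^2(q). \tag{27}$$

So the limit $m\to0$ assumed in (2) diverges logarithmically at every $q\ne0$. The divergent part of $g_m$ is built from the zero modes $E^\alpha u_0$. The divergence of $\Delta^2$ was noticed in [9, 2], and (27) gives its contribution to the mass. All expansions in $q$ below are made in (26), at fixed $\ln m$.

**Partial waves.** Consider the channel with orbital momentum $l=0,\frac12,1,\dots$ and $j=|l-T|,\dots,l+T$. It has dimension $(2l+1)(2j+1)$, and $\vec T\cdot\vec L$ takes the value $\omega=\frac12[j(j+1)-l(l+1)-C]$. By (6),

$$P^2=-\partial_r^2-\frac3r\partial_r+\frac4{r^2}\big[l(l+1)+2\omega h+Ch^2\big].$$

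In the variable $r^2$, the equation $P^2\psi=0$ has exponents $(j,-j-1)$ at $0$, $(-T,T+1)$ at $-1$, and $(-l,l+1)$ at $\infty$. Its regular solution and the inverse operator are

$$\begin{aligned}\psi(r)&=r^{2j}h^T\,{}_2F_1(j-l-T,\ j+l+1-T;\ 2j+2;\ -r^2),\\ (\Delta_{lj}F)(r)&=\psi(r)\int_r^\infty\frac{dr_1}{r_1^3\psi^2(r_1)}\int_0^{r_1}dr_2\,r_2^3\,\psi(r_2)F(r_2).\end{aligned} \tag{28}$$

The hypergeometric function is a polynomial of degree at most two. We write $\mathcal N_{lj}[F]=2\pi^2\int r^3|\Delta_{lj}F|^2dr$. The prescription (26) is needed only for $l=0$.

The norms do not depend on the direction of $q$, so we may average over it. Gegenbauer's addition formula then replaces $e_q(x)e_q^*(y)$ by

$$\sum_l(2l+1)\,b_l(r)b_l(r')\,U_{2l},\qquad b_l=\frac{2J_{2l+1}(qr)}{qr},$$

where $(2l+1)U_{2l}/2\pi^2$ is the projector on orbital momentum $l$. The operator $q\cdot A$ acts on $e_q$ as $iA\cdot\partial$, which is diagonal in $(l,j)$. This determines $N_\parallel$.

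For $N_\perp$ we sum over all four components of $A_\mu$ and subtract the longitudinal one. We have

$$A_\mu(x)A_\mu(y)=\frac{4hh'}{rr'}\,\Gamma,\qquad \Gamma=C\cos\theta+iT^a\bar\eta_{a\mu\nu}\frac{x_\mu y_\nu}{rr'}.$$

For any function $G(\cos\theta)$, the second term of $\Gamma$ multiplied by $G'$ equals $-2\,\vec T\cdot\vec L\,G$. Take $G=\cos(k+1)\theta=\frac12(U_{k+1}-U_{k-1})$, for which $G'=(k+1)U_k$. Then

$$(k+1)\,U_k\,\Gamma=\sum_\pm\Big[\frac{k+1}2\,C\mp\vec T\cdot\vec L\Big]U_{k\pm1}.$$

Collecting the channels, we obtain

$$\begin{aligned}N_\parallel&=\frac1{q^2}\sum_{l,j}(2l+1)(2j+1)\,\mathcal N_{lj}\Big[\frac{4h}{r^2}(\omega+Ch)\,b_l\Big],\\ N_\perp&=\sum_{l,j}(2j+1)\Big\{(lC-\omega)\,\mathcal N_{lj}\Big[\frac{2h}rb_{l-\frac12}\Big]+\big((l+1)C+\omega\big)\,\mathcal N_{lj}\Big[\frac{2h}rb_{l+\frac12}\Big]\\&\hspace{7em}-\frac{(2l+1)\,\omega^2}{q^2}\,\mathcal N_{lj}\Big[\frac{4h}{r^2}b_l\Big]\Big\}.\end{aligned} \tag{29}$$

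The terms with $l>0$ are squared norms of orthogonal components of a square-integrable function. They are non-negative, the series converge, and every truncation gives an upper bound on $M_g^2$. As a check, the logarithms in the $l=0$ terms reproduce (27). Eqs. (12), (17), (24) and (29) determine $M_g(q)$ completely.

**Small momenta.** The first term of (25) is dominated by $t=p-q=O(q)$, where

$${\rm tr}\,\hat A_\mu^\dagger\hat A_\nu\simeq\frac{16\pi^4DC}3\,\frac{t^2\delta_{\mu\nu}-t_\mu t_\nu}{t^4}.$$

It gives

$$\sum_\mu\|G_0A_\mu e_q\|^2\simeq2\pi^2DC\int_0^\infty\frac{p\,dp}{(p^2+m^2)\max(p^2,q^2)}\simeq\frac{2\pi^2DC}{q^2}\Big(\ln\frac qm+\frac12\Big).$$

Its longitudinal part is $O(q^{-2})$ without a logarithm, because $q\cdot\hat A(-q)=0$.

By (9), the second term of (25) and $\Delta A^2e_q$ have norms $O(1)$. Their overlaps with $G_0A_\mu e_q$ are $O(q^{-1}\ln q)$, and $O(q^{-1})$ for the longitudinal component. Together with (27) this gives

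$$q^2N_\perp=2\pi^2DC\ln\frac qm+O(1),\qquad q^2N_\parallel=2\pi^2DT^2\ln\frac1m+O(1). \tag{30}$$

Thus $q^4N\to0$. Since $\beta(0)=\sigma(0)$, we get $M_g^2(0)=2M_s^2(0)$ for every $N_c$ and $\xi$. For $N_c=3$ this is $M_g(0)=468$ MeV.

**Large momenta.** By (7), $q^2\Delta Fe_q=v^\dagger q^2G_0\,vFe_q$. The operator $q^2G_0$ multiplies $\widehat{vF}(t)$ by $q^2/(q+t)^2$.

For $|q+t|>q/2$ this factor is bounded and tends to 1. In the remaining ball $\widehat{vA}=O(q^{-3})$, so the ball contributes only $O(q^{-2}\ln q)$ to $q^4N$. The source $F=A^2/q$ has a squared norm of the same small order.

By dominated convergence, $q^4N_\parallel$ and $q^4N_\perp$ tend to $\frac14$ and $\frac34$ of ${\rm tr}\int A^2$. With (15) and (18),

$$M_g^2(\infty)=(1-\xi)\,\frac{3\pi^2N_c}{N_c^2-1}\,n\rho^2. \tag{31}$$

The zero at $\xi=1$ agrees with the cancellation seen in [2] at second order in the background field.

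## 5 Zero-mode constraints and the gluon mass in ILM

**General constraint.** The propagator $g_m$ describes fluctuations $a$ with $(\phi_i,a)=0$. Any functions with an invertible overlap with the zero modes can be used instead of $\phi_i$ [11]. This freedom was exploited by Mueller and others to change the high-energy behavior of instanton propagators (see [12]). We show that it also changes the limit $q\to0$.

Let $f_i$ be compactly supported, smooth in the regular gauge, and transform like $\phi_i$, with $(f_i,\phi_j)=\delta_{ij}$. An example is $\phi_i$ multiplied by a radial cutoff and normalized. We impose

$$(f^\kappa_i,a)=0,\qquad f_i^\kappa=\kappa\,\phi_i+(1-\kappa)f_i.$$

The propagator for this constraint is $S=Qg_mQ^\dagger$, with $Q=1-\sum_i\phi_if_i^{\kappa\dagger}$ [11, 12]. Using $\phi_i^\dagger g_m=0$ and writing $\chi_i=g_mf_i$,

$$S=g_m-(1-\kappa)\sum_i(\chi_i\phi_i^\dagger+\phi_i\chi_i^\dagger)+(1-\kappa)^2\sum_{i,j}\phi_i(f_i,\chi_j)\phi_j^\dagger. \tag{32}$$

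The $\ln m$ part of $g_m$ consists of zero modes, so (32) multiplies it by $1-2(1-\kappa)+(1-\kappa)^2=\kappa^2$. For $\kappa=0$ the limit $m\to0$ exists.

**Dynamical gluon mass.** By (20), $\chi_i=\sum_\alpha\xi_\alpha E^\alpha Y_i^\alpha$, where $P^2Y_i^\alpha=\Delta E^{\alpha\dagger}f_i$ as $m\to0$.

The $E^\alpha$ are invariant under the $SU(2)$ factor of the rotation group which leaves $\bar\eta$ unchanged. The four translation modes are doublets of this group, and all other zero modes are singlets. So $E^{\alpha\dagger}f_i$ has $l=\frac12$ in the first case and $l=0$ in the second.

For the translation modes $Y=O(1/r)$, so $\hat\chi=O(q^{-2})$, while $\hat\phi=O(1)$. They contribute $O(q^{-2})$ to $\langle S\rangle$. So does the last term of (32), since every $\hat\phi_i$ is at most $O(1/q)$.

For the singlets, put $z_i^\alpha=(E^\alpha u_0,f_i)$. The $l=0$ potential is $O(r^{-6})$, so outside the support of $f_i$ we have $\Delta E^{\alpha\dagger}f_i=z_i^\alpha/(4\pi^2r^2)+O(r^{-6})$. Solving the radial equation once more gives

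$$Y_i^\alpha=z_i^\alpha\,Y_0+{\rm const}+\frac{\rm const}{r^2}+O(r^{-4}\ln r),\qquad Y_0=-\frac{\ln r}{8\pi^2},\quad \hat Y_0=\frac1{q^4}. \tag{33}$$

The terms after the first add $O(r^{-3})$ to $\chi_i$, hence $O(q^{-2})$ to $\langle S\rangle$.

In the first term the functions $f_i$ drop out. Indeed $E^\alpha u_0$ is a zero mode, and therefore $\sum_i\phi_iz_i^{\alpha\dagger}=E^\alpha u_0$. The average of $\sum_i\chi_i\phi_i^\dagger$ then has the form (21), with $\mathcal K_{\mu\nu}$ replaced by $Z_{\mu\nu}={\rm tr}\,\widehat{P_\mu Y_0}\,\widehat{P_\nu u_0}^{\,\dagger}$.

The derivative part of $P_\mu$ is longitudinal and the $A_\mu$ part is transverse. Using (14) and the small-momentum form of $\hat A$, we find, up to $O(q^{-2})$,

$$Z_\parallel=Dq^2\hat Y_0\hat u_0=-\frac{4\pi^2DT}{q^4}+\frac{\pi^2DC}{q^2}\ln\frac1q,\qquad Z_\perp=-\frac{2\pi^2DC}{q^2}\ln\frac1q. \tag{34}$$

The braces in (24) acquire the extra term $2(1-\kappa)q^4\big[Z_\parallel+\frac{2+\xi}3Z_\perp\big]$. Combining (15), (18), (30) and (34), and summing with (5), we arrive at

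$$\boxed{\begin{aligned}M_g^2(q)=\frac{2\pi^2n\rho^2}{N_c^2-1}\Big\{4\kappa(2N_c-1)-q^2\rho^2\Big[&N_c\big(2+\xi-\kappa(1+2\xi)\big)\ln\frac1{q\rho}\\&+\kappa^2\big((3+\xi)N_c+1\big)\ln\frac1{m\rho}+O(1)\Big]\Big\}.\end{aligned}} \tag{35}$$

This proves the second formula in (3). For a localized constraint the mass term disappears. What remains is a logarithmic correction to the residue at $q^2=0$, with a coefficient that does not depend on the shape of $f_i$.

The zero at $\kappa=0$ has a simple origin. An asymptotically constant gluon field is a pure gauge $P_\mu\Theta$, where $P^2\Theta=0$ and $\Theta$ has $l=\frac12$. By (28), the radial part of $\Theta$ behaves as $r(1-2\omega/r^2+\dots)$. The $1/r^2$ scattered wave in $P_\mu\Theta$ is thus linear in $T^a$ and drops out of the color trace. For the scalar, the scattered wave in $u_0\simeq1-T/r^2$ survives the trace.

**One-gluon exchange.** In [6] the heavy quark potential contains the Fourier transform of $1/(q^2+M_g^2)$. At first order in $n$, and for $N_c=3$, its screening appears as the large-distance term $-\frac23\alpha_sM_g^2(0)\,r$. By (35), this term is proportional to $\kappa$.

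The full Wilson loop cannot depend on how the collective coordinates are defined. The screening term is therefore not a physical prediction by itself. It has to be combined with the other contributions of order $\alpha_sn$, including the one-loop shift of the instanton field and the collective-coordinate Jacobian. We have not calculated that sum. The absence of a mass at $\kappa=0$ agrees with the picture of Callan, Dashen and Gross [13], in which a dilute instanton gas is a polarizable medium.

## 6 Discussion and future work

Table 1 compares the results with Eq. (2).

**Table 1.** Dynamical masses for $N_c=3$ and the parameters (1).

| Quantity | Refs. [3, 4, 6] | This work |
|---|---|---|
| $M_s(0)$ | 256 MeV | 331 MeV |
| $M_s^2$ at large $q$ | exponentially small | $19\pi^2n/(4q^2)$ |
| $M_g(0)$, $\kappa=1$ | 362 MeV | 468 MeV |
| $M_g^2(\infty)$, $\kappa=1$ | 0 | $\frac98(1-\xi)\pi^2n\rho^2$ |
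| $M_g(0)$, $\kappa=0$ | not considered | 0 |

- The scalar mass, which is also the ghost mass in background gauge, has no zero-mode ambiguity. The doublets supply 40% of $M_s^2(0)$ at $N_c=3$ and dominate at large $N_c$.
- The relation $M_g^2(q)=2M_s^2(q)$ is the $q\to0$, $\kappa=1$ limit of the exact result. At finite momentum the gluon self-energy depends on the gauge and, unless $\kappa=0$, on the infrared regulator.
- The results are exact for the term linear in the density, with Gaussian fluctuations around independent instantons. This is the setting of [2–4]. Higher orders in the density are not controlled here and may matter at momenta comparable to the masses.

**Future work.**

- Calculate the complete, constraint-independent heavy quark potential at order $\alpha_sn$. The choice $\kappa=0$ is convenient because its propagator needs no infrared regulator.
- Include the doublets and the constraint dependence in the finite-temperature calculation of [5].

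## References

1. T. Schäfer, E. Shuryak, Rev. Mod. Phys. **70**, 323 (1998); D. Diakonov, Prog. Part. Nucl. Phys. **51**, 173 (2003).
2. M. Hutter, arXiv:hep-ph/9501335; PhD thesis, arXiv:hep-ph/9603280 and hep-ph/0107098.
3. M. Musakhanov, O. Egamberdiev, arXiv:1706.06270.
4. M. Musakhanov, *Gluons, Heavy and Light Quarks in the QCD Vacuum*, arXiv:1802.06211.
5. M. Musakhanov, Sh. Baratov, N. Rakhimov, arXiv:1804.07242.
6. M. Musakhanov, N. Rakhimov, U. Yakhshiev, arXiv:2006.01545; M. Musakhanov, U. Yakhshiev, arXiv:2103.16628.
7. P. Pobylitsa, Phys. Lett. B **226**, 387 (1989).
8. G. 't Hooft, Phys. Rev. D **14**, 3432 (1976).
9. L. Brown, R. Carlitz, D. Creamer, C. Lee, Phys. Rev. D **17**, 1583 (1978).
10. L. Brown, C. Lee, Phys. Rev. D **18**, 2180 (1978).
11. H. Levine, L. Yaffe, Phys. Rev. D **19**, 1225 (1979).
12. Yu. Kubyshin, P. Tinyakov, arXiv:hep-ph/0001156, Sec. 2, and references therein.
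13. C. Callan, R. Dashen, D. Gross, Phys. Rev. D **17**, 2717 (1978); **19**, 1826 (1979).
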